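\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cH}{{\cal H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact thermometry of cold atoms in optical lattices via gauge-field quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge-field thermometry reads the temperature $T$ of a lattice gas from time-of-flight images, without comparison to theory. Quantum fluctuations bias it, and for interacting atoms the bias has only been found to vanish in large systems with (quasi-)condensation or chiral order. Here we remove the bias in every phase and at every size, by recording the mean current at finitely many times after a weak quench of the gauge field. The data define rigorous upper bounds on $T$ which converge for arbitrary, unknown interactions, trap and disorder. A maximal hold time $\tau$ leaves an error of order $e^{-2\pi k_BT\tau/\hbar}$. For Fermi-Hubbard models, and for Bose-Hubbard models with exponentially decaying occupation statistics, a relative accuracy $\epsilon$ requires $\epsilon^{-2}\,{\rm polylog}(1/\epsilon)$ images, independently of the atom number and with nonlinear response accounted for. We also construct indistinguishable harmonic systems at different temperatures, showing that no fully model-independent scheme based on uniform gauge fields and time of flight can converge at a faster rate in $\tau$.
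\end{abstract}

\maketitle

Optical-lattice experiments realize many-body Hamiltonians whose phase diagrams are often beyond the reach of computation \cite{Bloch}. To place a measurement on such a phase diagram one must know the temperature of an isolated cloud. A fit to theory is unavailable precisely when the experiment is most valuable, so one needs a primary thermometer, based on relations that hold whatever the model \cite{McKay}.

The established primary method compares density fluctuations with the compressibility, and it requires resolving the cloud \emph{in situ} \cite{ZhouHo,Hartke}. Other snapshot methods use known correlation functions or a calibrated equation of state \cite{Dixmerias,Ren}. The temperature can also be inferred from two-time noise spectra \cite{Schuckert}, or from local equilibrium conditions as in Hamiltonian learning \cite{Learning}, at the price of non-destructive measurements or local control. Roscilde's gauge-field thermometry \cite{Roscilde} needs only time-of-flight images. However, it replaces an imaginary-time-averaged covariance with an equal-time one, and therefore counts quantum fluctuations \cite{Frerot} as heat. In the quantum-rotor simulations of Ref.~\cite{Roscilde}, the relative error decreases with the linear size $L$ as $L^{-1}$ in a two-dimensional superfluid, as $(L\log L)^{-1}$ in a three-dimensional condensate, and as $L^{-2}$ in a chiral phase. It does not decrease in the normal phase.

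In this Letter we eliminate this error while keeping time of flight as the only measurement. The one added operation is a weak momentum kick, followed by a hold time of order $\hbar/k_BT$. Our starting point is the quantum fluctuation-dissipation (FD) theorem \cite{Callen}, in the form known as quantum equipartition \cite{Luczka}. Its time-domain kernels are also known \cite{tFDT}, and Costa de Almeida and Hauke used a related kernel to obtain the quantum Fisher information from a quench at \emph{known} temperature \cite{Hauke}. Our contribution is the solution of the inverse problem with finite resources. We construct monotone bounds on $T$ from finitely many hold times, bound their sensitivity, control the finite kick amplitude and the statistical noise uniformly in the system size, and prove a lower bound on the duration with the same exponent. All results are analytical, and their proofs are in the Supplementary Material (SM).

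We set $\hbar=k_B=1$ and $\beta=1/T$. Take $N$ bosons or fermions on an infinite Bravais lattice with coordination number $z$. Label the lattice rows (or planes) by an integer $x_i$, which changes by $0$ or $\pm1$ along each bond, and let $X=\sum_i x_in_i$. The bonds between consecutive rows define
\begin{equation}
K_c=B+B^\dagger,\qquad K_s=i(B-B^\dagger),
\end{equation}
where $B=\sum_{\av{ij},\,x_j=x_i+1}e^{i\varphi_{ij}}a_i^\dagger a_j$. The phases $\varphi_{ij}$ are translation invariant, and spin sums are implied. Both $K_c$ and the current $K_s$ are functions of the momentum distribution, so that one image measures both. The Hamiltonian is
\begin{equation}
\cH=-JK_c+{\cal V},\qquad [{\cal V},X]=0,
\label{e.H}
\end{equation}
with $J>0$. The operator ${\cal V}$ contains the hopping within rows, the interactions, the disorder and the confinement; box walls are steep but finite. We only require that $Z=\Tr e^{-\beta\cH}$ be finite and that the state be $\rho=e^{-\beta\cH}/Z$. The experimenter knows $J$, but need not know ${\cal V}$.

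A uniform Peierls phase between rows is a gauge transformation:
\begin{equation}
\cH_\Phi=e^{-i\Phi X}\cH e^{i\Phi X}={\cal V}-J(\cos\Phi\,K_c+\sin\Phi\,K_s).
\label{e.gauge}
\end{equation}
The associated static temperature estimator is
\begin{equation}
T_0=J\av{K_s^2}/\av{K_c},
\label{e.T0}
\end{equation}
with relative error $\epsilon_0=(T_0-T)/T$. On square and cubic lattices $T_0$ is the estimator $T_{K_s}$ of Ref.~\cite{Roscilde}.

\emph{Exact thermometry relation.} A short force pulse applies $e^{-i\Phi X}$ and prepares $\rho_\Phi=e^{-\beta\cH_\Phi}/Z$. Up to a shift of the recorded momenta, this is the same as a sudden quench of the Peierls phase, a parameter which lattice shaking can control \cite{Struck}. After a hold time $t$ the mean current is $S(\Phi,t)=\Tr[\rho_\Phi K_s(t)]$, with $K_s(t)=e^{i\cH t}K_se^{-i\cH t}$. The surviving fraction of the imprinted current is
\begin{equation}
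R(t)=\frac{\partial_\Phi S(0,t)}{\av{K_c}}=\int d\mu(\omega)\cos\omega t .
\label{e.R}
\end{equation}
Here $\mu$ is a probability measure, namely the normalized optical conductivity, a quantity accessible in lattice experiments \cite{Conductivity}. For a trial temperature $\theta$ define
\begin{align}
F(\theta)&=\theta+\int_0^\infty dt\,\kappa_\theta(t)\,[1-R(t)],\label{e.F}\\
\kappa_\theta(t)&=\frac{\pi\theta^2}{\sinh^2(\pi\theta t)}.\nonumber
\end{align}
The FD theorem states that $F(T)=T_0$. The function $F$ is strictly increasing and convex, so that $T$ is the \emph{only} solution of $F(\theta)=T_0$.

The sensitivity of this thermometer is the slope $s=F'(T)$. We find that it is controlled by the static error alone:
\begin{equation}
e^{-2\epsilon_0}\le s\le1 .
\label{e.s}
\end{equation}

\emph{Finitely many hold times.} An experiment samples $R$ at finitely many times, and the kernel in Eq.~\eqref{e.F} diverges as $t^{-2}$. The half-integer grid $t_m=(m-\frac12)\delta$, with $m=1,\dots,n$, turns out to give an error of definite sign. Set $\tau=n\delta$ and
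\begin{equation}
F_n(\theta)=\theta+\delta\sum_{m=1}^n\kappa_\theta(t_m)\,[1-R(t_m)].
\label{e.Fn}
\end{equation}
We define the estimator $T_n$ as the smallest positive solution of $F_n(\theta)=T_0$. For $n=0$ this returns Eq.~\eqref{e.T0}.

Our main result has two parts. First, for every Hamiltonian \eqref{e.H} and every time step $\delta$,
\begin{equation}
T\le\dots\le T_2\le T_1\le T_0 .
\label{e.chain}
\end{equation}
Each added hold time can thus only improve the estimate, however coarse the grid. Second,
\begin{equation}
\frac{T_n-T}{T}\le\frac1s\left[\frac{4}{e^{2\pi T\tau}-1}+{\cal A}\right]
\label{e.main}
\end{equation}
whenever the right-hand side is at most one. The discretization error is
\begin{equation}
{\cal A}=\frac1T\int d\mu(\omega)\,P_{2T}(|\omega|-\Omega),
\label{e.A}
\end{equation}
with $\Omega=2\pi/\delta$ and $P_\theta(y)=y/(1-e^{-y/\theta})$. It always vanishes for $\delta\to0$, and frequencies below $\Omega$ contribute to it with an exponentially small weight.

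Neither statement involves order, a thermodynamic limit or a local-density approximation. As an illustration, suppose that the static estimator is wrong by $50\%$. By Eq.~\eqref{e.s}, a hold time $\tau=1.2/T$, which is $0.9$~ms at $10$~nK, brings the first term of Eq.~\eqref{e.main} below $0.6\%$.

\emph{Fermi- and Bose-Hubbard models.} Eq.~\eqref{e.R} refers to an infinitesimal kick, whereas a real kick must produce a signal above the noise. Gauge invariance controls the nonlinearity for any ${\cal V}$. Let $\Phi_0=\sqrt{T/(zJN)}$, which we assume to be at most one. For complex $|\Phi|\le\Phi_0$ the signal is analytic and obeys
\begin{equation}
|S(\Phi,t)|\le e^3\sigma,\qquad \sigma=zN\Phi_0,
\label{e.analytic}
\end{equation}
at \emph{all} hold times. Consequently $2q$ kick amplitudes determine $R(t)$ with a systematic error of order $4^{-q}$.

To count images we specialize to Hubbard models. These have translation-invariant nearest-neighbor hopping of modulus $J$, an on-site interaction $\cH_U$ of strength $U$, and a potential $\cH_t=\sum_iV_in_i$ with $|V_i-V_j|\le W$ on every bond. For spin-1/2 fermions we make no further assumption. For bosons we take $U>0$ and assume that the site occupations have exponential tails,
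\begin{equation}
\sum_i\av{n_i^p}\le N\,b^p\,p!\qquad(p=1,2,\dots),
\label{e.tails}
\end{equation}
in the Gibbs states with interactions $U$ and $U/2$. Then $T$ is obtained with relative error at most $\epsilon$, at $90\%$ confidence, from a maximal hold time and a total number of images
\begin{align}
\tau&=\frac{1}{2\pi T}\ln\frac1\epsilon+O(1),\nonumber\\
M&=O\!\left(\epsilon^{-2}\ln^{4+3\gamma}(1/\epsilon)\right).
\label{e.cost}
\end{align}
Here $\gamma=1$ for fermions and $\gamma=2$ for bosons. The error includes truncation, discretization, nonlinear response and shot noise. The constants depend only on $T,J,U,W,z,b$ and on the measured bond coherence per atom, $c=\av{K_c}/(zN)$. They do not otherwise depend on $N$, and the result holds at and across phase transitions.

\emph{Square, cubic and triangular lattices.} Eq.~\eqref{e.H} covers all the geometries of Ref.~\cite{Roscilde}. On the triangular lattice $x_i$ labels the horizontal rows. The horizontal bonds, whose phases produce the staggered flux or the $\pi$-flux, then belong to ${\cal V}$. By Eq.~\eqref{e.cost}, an error $L^{-p}$ with any $p$ is reached at $\tau=(p/2\pi T)\ln L+O(1)$. This exceeds the three scalings quoted above, and it applies equally to the normal and Mott regimes, where the static error does not scale. At fixed $L$ the error can be made arbitrarily small.

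\emph{Minimal duration.} One may ask whether a better observable, or a stronger and shaped drive, could avoid the hold time. For a scheme that assumes nothing about ${\cal V}$ the answer is no. Consider the continuum counterpart of Eq.~\eqref{e.H}: an imaged particle whose position couples to harmonic modes which are not imaged. Eqs.~\eqref{e.F}--\eqref{e.A} hold for these systems as well.

For every $T>0$ and $\tau\ge0$ we construct two such systems, at temperatures $T$ and
\begin{equation}
T'\ge T\left(1+0.3\,e^{-2\pi T\tau}\right),
\label{e.nogo}
\end{equation}
whose momentum statistics are \emph{identical} after any uniform drive $\Phi(t)$ of duration at most $\tau$. No number of images distinguishes them. Their sensitivity $s$ is bounded below independently of $\tau$, so that the exponent $2\pi T$ in Eq.~\eqref{e.main} is optimal on this class. The case $\tau=0$ excludes an exact static scheme. This is a worst-case statement, and it does not forbid faster thermometry that exploits knowledge of a specific lattice model.

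In conclusion, a weak gauge-field quench turns time-of-flight noise into an exact primary thermometer, with explicit error bounds in every phase. Two practical limits remain. Each image gives one sample of the current, so that our statistical guarantee does not improve with $N$ as it can under a microscope. Moreover, if all the conductivity lies above a gap much larger than $T$, then $s$ is exponentially small and the prefactor of $M$ is correspondingly large. The method is therefore most useful when a finite fraction of the imprinted current survives for a time $\hbar/k_BT$.

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplementary Material for ``Exact thermometry of cold atoms in optical lattices via gauge-field quenches''}

This supplement treats: 1) the exact relation and its sensitivity; 2) finitely many hold times; 3) finite kicks and finite statistics; 4) the scaling with system size in Hubbard models; 5) the minimal duration; 6) some experimental imperfections.

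\subsection{Exact relation and sensitivity}

By Eq.~\eqref{e.gauge} the partition function does not depend on $\Phi$, so that $\av{K_s}=0$. The same rotation gives $S(\Phi,0)=\sin\Phi\,\av{K_c}$, and hence $R(0)=1$.

Let $p_r$ be the Boltzmann weights of the eigenstates of $\cH$, and $\omega_{rr'}$ the Bohr frequencies, with $p_{r'}=p_re^{-\beta\omega_{rr'}}$. Differentiating $e^{-\beta\cH_\Phi}$ gives Eq.~\eqref{e.R}, where $\mu$ assigns to $\omega_{rr'}$ the weight
\begin{equation}
\frac{J}{\av{K_c}}\,|\av{r|K_s|r'}|^2\,\frac{p_r-p_{r'}}{\omega_{rr'}} .
\label{s.mu}
\end{equation}
The last ratio is positive, and is read as $\beta p_r$ at zero frequency. Thus $\partial_\Phi S(0,0)=\av{K_c}$ is positive, and $\mu$ is a probability measure.

Define $E_\theta(\omega)=(\omega/2)\coth(\omega/2\theta)$. Since $(p_r+p_{r'})/2=E_T(\omega_{rr'})(p_r-p_{r'})/\omega_{rr'}$, we recover the equipartition formula \cite{Callen,Luczka}
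\begin{equation}
T_0=\int d\mu(\omega)\,E_T(\omega).
\label{s.equi}
\end{equation}
With $\nu_l=2\pi l\theta$ one has $E_\theta=\theta+2\theta\sum_{l\ge1}\omega^2/(\omega^2+\nu_l^2)$. Each fraction equals $\nu_l\int_0^\infty dt\,e^{-\nu_lt}(1-\cos\omega t)$, and
\begin{equation}
2\theta\sum_{l\ge1}\nu_le^{-\nu_lt}=\kappa_\theta(t).
\label{s.kappa}
\end{equation}
Therefore
\begin{equation}
E_\theta(\omega)=\theta+\int_0^\infty dt\,\kappa_\theta(t)(1-\cos\omega t).
\label{s.E}
\end{equation}
It follows that $F(\theta)=\int d\mu\,E_\theta$ and $F(T)=T_0$. With $x=\omega/2\theta$,
\begin{equation}
F'(\theta)=\int d\mu\,(x/\sinh x)^2\in(0,1].
\label{s.slope}
\end{equation}
This is nondecreasing in $\theta$, so $F$ is convex.

The even function $\ln(x/\sinh x)+x\coth x-1$ vanishes at $x=0$. For $x>0$ its derivative is $(1-x^2/\sinh^2x)/x\ge0$. Hence $(x/\sinh x)^2\ge e^{-2(x\coth x-1)}$. At $\theta=T$, Eq.~\eqref{s.equi} gives $\epsilon_0=\int d\mu\,(x\coth x-1)$, and Jensen's inequality proves Eq.~\eqref{e.s}. Writing $m_p=\int d\mu\,\omega^p$ and using $x\coth x-1\le|x|$, we also get
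\begin{equation}
s\ge e^{-\sqrt{m_2}/T}.
\label{s.sm2}
\end{equation}

\subsection{Finitely many hold times}

Fix $\omega$ and $\theta$, and let $h(t)=\kappa_\theta(t)(1-\cos\omega t)$. This function is even and smooth, and it decays exponentially with all its derivatives. By Eq.~\eqref{s.E} its Fourier transform is
\begin{align}
\hat h(\nu)&=E_\theta(\nu+\omega)+E_\theta(\nu-\omega)-2E_\theta(\nu)\nonumber\\
&=\int_{-|\omega|}^{|\omega|}du\,(|\omega|-|u|)\,E_\theta''(\nu+u).
\label{s.hhat}
\end{align}

Call a function bell-shaped if it is even, nonnegative and nonincreasing on $[0,\infty)$. Such functions are positive mixtures of centered boxes, and two centered boxes convolve to a centered trapezoid. Convolution thus preserves the property.

Differentiating Eq.~\eqref{s.E} twice shows that $E_\theta''$ has Fourier transform $(\pi\theta t/\sinh\pi\theta t)^2$. It is therefore the convolution of $[4\theta\cosh^2(\omega/2\theta)]^{-1}$ with itself. Hence $E_\theta''$ is bell-shaped, and by Eq.~\eqref{s.hhat} so is $\hat h$.

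Poisson summation on the half-integer grid gives
\begin{equation}
E_\theta(\omega)-\theta-\delta\sum_{m\ge1}h(t_m)=\sum_{l\ge1}(-1)^{l+1}\hat h(l\Omega).
\end{equation}
The series alternates and its terms decrease, so it lies between $0$ and $\hat h(\Omega)$. From $|E_\theta'|\le1/2$ and $E_\theta(\Omega)\ge\Omega/2$ we obtain
\begin{equation}
\hat h(\Omega)\le E_\theta(|\omega|-\Omega)+\frac{|\omega|-\Omega}{2}=P_\theta(|\omega|-\Omega).
\end{equation}
By Eq.~\eqref{s.kappa} the kernel is convex in $t$. The omitted hold times thus contribute
\begin{equation}
0\le\delta\sum_{m>n}h(t_m)\le2\int_\tau^\infty dt\,\kappa_\theta=\frac{4\theta}{e^{2\pi\theta\tau}-1}.
\end{equation}
Integrating over $\mu$, we find for every $\theta$
\begin{align}
0&\le F(\theta)-F_n(\theta)\nonumber\\
&\le\frac{4\theta}{e^{2\pi\theta\tau}-1}+\int d\mu\,P_\theta(|\omega|-\Omega).
\label{s.sandwich}
\end{align}

For $\theta<T$ we have $F_n(\theta)\le F(\theta)<T_0$. On the other hand $F_n(T_0)\ge T_0$, because $R\le1$. So $T_n$ exists and lies in $[T,T_0]$. Since $F_{n+1}\ge F_n$, Eq.~\eqref{e.chain} follows.

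The first term in the last line of Eq.~\eqref{s.sandwich} decreases with $\theta$, and the second increases. Let $\bar\epsilon$ be the right-hand side of Eq.~\eqref{e.main}. For $T\le\theta\le2T$, convexity of $F$ then gives
\begin{equation}
F_n(\theta)\ge T_0+s(\theta-T)-sT\bar\epsilon .
\label{s.lower}
\end{equation}
Taking $\theta=T(1+\bar\epsilon)$ proves Eq.~\eqref{e.main}. Finally, $P_{2T}(|\omega|-\Omega)\le2T+|\omega|$ and $\int d\mu\,|\omega|\le2T_0$. Dominated convergence shows that ${\cal A}\to0$ for $\delta\to0$.

Eq.~\eqref{s.sandwich} also certifies lower bounds on $T$. If $F_n(\theta)$ plus its last line is smaller than $T_0$, then $T>\theta$. This test needs a bound on the high-frequency tail of $\mu$, such as Eq.~\eqref{s.moments} below, but not the value of $s$.

\subsection{Finite kicks and finite statistics}

We use H\"older's inequality for the Schatten norms $\|\cdot\|_p$, and three standard facts about self-adjoint operators $A,A'$ \cite{Trace}:
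\begin{enumerate}
\item[(i)] $\|e^{A+iA'}\|_p\le\|e^A\|_p$ for $p\ge1$;
\item[(ii)] $\ln\Tr e^A$ is convex and monotone in $A$;
\item[(iii)] $\Tr e^{A+A'}\le\Tr e^Ae^{A'}$.
\end{enumerate}
At fixed $N$ we only need them for bounded perturbations of a negative multiple of $\cH$. In particular $\|K_c\|,\|K_s\|\le zN$.

\subsubsection{Nonlinear response}

For real $\lambda$, a gauge transformation rotates $\beta JK_c+\lambda K_s$ into $(\beta^2J^2+\lambda^2)^{1/2}K_c$ and leaves ${\cal V}$ unchanged. The square root exceeds $\beta J$ by at most $\lambda^2/(2\beta J)$. By (ii),
\begin{equation}
\Tr e^{-\beta\cH+\lambda K_s}\le Z\,e^{\lambda^2\sigma^2/2}.
\label{s.GD}
\end{equation}
This is a Gaussian-domination bound in the spirit of Ref.~\cite{DLS}, with gauge invariance in place of reflection positivity. It also holds for $K_s(t)$, by conjugation with $e^{i\cH t}$.

Consider the entire function
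\begin{equation}
f(\Phi,\lambda)=Z^{-1}\Tr e^{-\beta\cH_\Phi+\lambda K_s(t)} .
\end{equation}
By (i) we may drop the anti-Hermitian part of the exponent when bounding $|f|$. We bound the term $\beta J\,{\rm Re}(\cos\Phi-1)K_c$ by its norm. We then separate the two currents by convexity and apply Eq.~\eqref{s.GD} to each. The result is
\begin{align}
\ln|f|\le{}&\beta JzN|\cos\Phi-1|\nonumber\\
&+\sigma^2\left(\beta^2J^2|\sin\Phi|^2+|\lambda|^2\right).
\end{align}
Note that $\beta JzN=\sigma^2\beta^2J^2=\Phi_0^{-2}$. For $|\Phi|\le\Phi_0\le1$ and $|\lambda|\le1/\sigma$, the right-hand side is at most $\cosh1+\sinh^21<3$. Since $S(\Phi,t)=\partial_\lambda f(\Phi,0)$, Cauchy's estimate proves Eq.~\eqref{e.analytic}.

Now let $g(u)=S(u\Phi_0,t)/\sigma$. Then $|g|\le e^3$ on the unit disk, and $g'(0)=cR(t)$. We estimate $g'(0)$ by the central difference $\sum_{0<|l|\le q}d_l\,g(l/2q)$, with
\begin{equation}
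d_l=\frac{2q\,(-1)^{l+1}(q!)^2}{l\,(q-l)!\,(q+l)!},\qquad |d_l|\le\frac{2q}{|l|}.
\end{equation}
The interpolation remainder has modulus $(q!)^2(2q)^{-2q}|g^{(2q+1)}(u)|/(2q+1)!$ for some real $|u|\le1/2$. Cauchy's estimate with radius $1/2$ bounds it by
\begin{equation}
2e^3(q!/q^q)^2\le8e^3\,4^{-q}.
\label{s.bias}
\end{equation}

\subsubsection{Number of images}

Choose $w\ge\sigma$ such that $\av{e^{K_s^2/w^2}}\le2$, and set $\xi=w/\sigma$. The number $w$ is a width of the equilibrium current histogram.

The relative entropy of the kicked state is $D(\rho_\Phi\|\rho)=\beta J(1-\cos\Phi)\av{K_c}$. It is at most $1/8$ for real $|\Phi|\le\Phi_0/2$. The Gibbs variational principle and (iii) give $\Tr\rho_\Phi O\le D(\rho_\Phi\|\rho)+\ln\av{e^O}$. With $O=K_s(t)^2/w^2$ we obtain
\begin{equation}
\Tr[\rho_\Phi K_s(t)^2]\le w^2\left(\tfrac18+\ln2\right)<w^2 .
\end{equation}
The shot noise is thus bounded uniformly in the hold time.

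Take $M_1$ independent images for each amplitude and each hold time. Since $\sum_ld_l^2<16q^2$, the estimate of $cR(t_m)$ has mean absolute error at most $8e^34^{-q}+4q\xi/\sqrt{M_1}$.

Take also $M_0$ images without a kick. They estimate $c$ with standard deviation at most $1/\sqrt{M_0}$. They estimate $cT_0/T=\av{K_s^2}/\sigma^2\le\xi^2$ with standard deviation at most $\sqrt2\,\xi^2/\sqrt{M_0}$, because $\av{K_s^4}\le2w^4$.

Let hats denote the resulting ratio estimates. For all $\theta$ we have $\kappa_\theta(t)\le1/(\pi t^2)$, and
\begin{equation}
\sum_{m\ge1}\frac{\delta}{\pi t_m^2}=\frac{\pi}{2\delta}.
\label{s.weights}
\end{equation}
Apply Markov's inequality to the two equilibrium errors, and to the sum of the response errors with these weights. If $c^2M_0$ exceeds a numerical constant, then with probability at least $0.9$
\begin{equation}
|\hat T_0-T_0|+\sup_\theta|\hat F_n(\theta)-F_n(\theta)|\le\Delta,
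\end{equation}
where, for a numerical constant $C$,
\begin{equation}
\frac{\Delta}{C}=\frac{1}{c\delta}\left[4^{-q}+\frac{q\xi}{\sqrt{M_1}}+\frac1{\sqrt{M_0}}\right]+\frac{T\xi^2}{c^2\sqrt{M_0}} .
\end{equation}

Define $\hat T$ as the smallest $\theta\ge0$ with $\hat F_n(\theta)\ge\hat T_0+\Delta$. On the above event $F(\hat T)\ge F_n(\hat T)\ge T_0$, so that $\hat T\ge T$. Together with Eq.~\eqref{s.lower} this gives
\begin{equation}
0\le\frac{\hat T-T}{T}\le\bar\epsilon+\frac{2\Delta}{sT},
\end{equation}
whenever the right-hand side is at most one.

To reach an accuracy $\epsilon\le1$, choose $\delta\le1/T$ and $n$ such that $\bar\epsilon\le\epsilon/2$. The condition $\Delta\le sT\epsilon/4$ is then met with $q=O(\ln[2/(cs\epsilon T\delta)])$ and a total number of images
\begin{equation}
M=M_0+2qnM_1=O\!\left(\frac{nq^3\xi^2(T\delta)^{-2}+\xi^4c^{-2}}{(cs\epsilon)^2}\right).
\label{s.M}
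\end{equation}
This count holds for every Hamiltonian \eqref{e.H}. To choose the settings it suffices to know $T$ within a constant factor and to have conservative bounds on the other parameters. This only changes $\tau$ and $M$ by constant factors.

\subsection{Scaling with system size in Hubbard models}

It remains to bound $s$, ${\cal A}$ and $\xi$ independently of $N$. For the first two we count nested commutators, as in bounds on high-frequency absorption \cite{Abanin}.

\subsubsection{Words and their expectation values}

A \emph{word} of length $2\ell$ is a product of $\ell$ creation and $\ell$ annihilation operators which starts with a creator and ends with an annihilator. We expand operators as $\sum_{\alpha,i}c_\alpha(i)\,O_{\alpha,i}$, where $O_{\alpha,i}$ is the word $O_\alpha$ translated to site $i$. The \emph{weight} of the expansion is $\sum_\alpha\sup_i|c_\alpha(i)|$. The current $K_s$ has weight at most $2z$.

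For fermions, a word $a_x^\dagger O'a_y$ has $\|O'\|\le1$. Its expectation value is therefore at most $\av{n_x+n_y}/2$ in modulus. In any state,
\begin{equation}
\sum_i|\av{O_{\alpha,i}}|\le N .
\label{s.wordF}
\end{equation}

For bosons, a word maps each Fock state $|{\bm n}\rangle$ to $A({\bm n})|{\bm n}'\rangle$, with ${\bm n}\mapsto{\bm n}'$ injective. If $A\ne0$, then $A\le(n_*+\ell)^\ell$ and $n_*\ge1$. Here $n_*$ is the largest occupation among the sites of the word, and it may be evaluated in either ${\bm n}$ or ${\bm n}'$. For a wavefunction $\psi$ we use $2|\psi({\bm n})\psi({\bm n}')|\le|\psi({\bm n})|^2+|\psi({\bm n}')|^2$, and we bound the maximum by a sum over the $2\ell$ letters. In any state this gives
\begin{equation}
\sum_i|\av{O_{\alpha,i}}|\le2\ell\,2^\ell\sum_i\av{n_i^\ell+\ell^\ell n_i}.
\label{s.wordB}
\end{equation}
Under Eq.~\eqref{e.tails} the right-hand side is at most $N[4(b+e)]^\ell\,\ell!$.

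\subsubsection{High-frequency tail of the conductivity}

Write ${\rm ad}_AO=[A,O]$. Eq.~\eqref{s.mu} implies
\begin{equation}
m_{2p}=\frac{J}{\av{K_c}}\av{[K_s,{\rm ad}_\cH^{2p-1}K_s]}.
\end{equation}
By the Leibniz rule, ${\rm ad}_\cH$ acts on words as follows. Hopping replaces one letter by one of its $z$ neighbors, with a coefficient of modulus $J$. The interaction replaces one letter by three on the same site, with a coefficient of modulus $|U|$; the result is again a word. The potential multiplies a word by the sum of $V_i$ over its creators minus the sum over its annihilators.

After $k$ commutators acting on $K_s$, the words have length at most $2k+2$. The potential factor is at most $(k+1)W$ in modulus: it is initially at most $W$, each hop changes it by at most $W$, and the interaction leaves it unchanged. The next commutator therefore multiplies the weight by at most $(k+1)\Lambda_0$, where
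\begin{equation}
\Lambda_0=2zJ+2|U|+W .
\end{equation}
The final commutator with $K_s$ costs a factor $z$ per letter. Thus $[K_s,{\rm ad}_\cH^{2p-1}K_s]$ has weight at most $4z^2(2p)!\,\Lambda_0^{2p-1}$, and its words have $\ell\le2p$. Eqs.~\eqref{s.wordF} and \eqref{s.wordB} yield
\begin{equation}
m_{2p}\le\frac2c\,[(2p)!]^\gamma\Lambda^{2p},
\label{s.moments}
\end{equation}
with $\Lambda=\Lambda_0$ for fermions and $\Lambda=4(b+e)\Lambda_0$ for bosons. By Eq.~\eqref{s.sm2}, $s$ is bounded below independently of $N$.

To bound ${\cal A}$, let $\Omega\ge4T$ and $y=(\Omega/2e\Lambda)^{1/\gamma}\ge2$. For $|\omega|\le\Omega/2$ we use $P_\theta(u)\le\theta e^{u/2\theta}$. For $|\omega|>\Omega/2$ we use
\begin{equation}
P_{2T}(|\omega|-\Omega)\le2|\omega|\le\Omega\,(2\omega/\Omega)^{2p}.
\end{equation}
Take for $2p$ the largest even integer not exceeding $y$. With $(2p)!\le(2p)^{2p}$ we find
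\begin{equation}
{\cal A}\le2e^{-\Omega/8T}+\frac{2\Omega}{cT}\,e^{2-(\Omega/2e\Lambda)^{1/\gamma}}.
\label{s.alias}
\end{equation}

\subsubsection{Width of the current histogram}

Eq.~\eqref{s.GD} does not directly bound $\av{e^{\lambda K_s}}$, because (iii) points the other way. We reverse (iii) at the cost of double and higher commutators; related estimates for second moments are found in Refs.~\cite{DLS,Lewin}.

The operator $Y(u)=e^{u\lambda K_s/2}e^{-u\beta\cH/2}$ satisfies $\|Y(1)\|_2^2=Z\av{e^{\lambda K_s}}$. It solves $Y'=GY$, with
\begin{equation}
2G(u)=\lambda K_s-\beta\,e^{u\lambda K_s/2}\,\cH\,e^{-u\lambda K_s/2}.
\end{equation}
The odd commutators in this expression are anti-Hermitian. Hence $G+G^\dagger=\lambda K_s-\beta\cH-\beta Q(u)$, where
\begin{equation}
Q(u)=\left[\cosh\left(\tfrac{u\lambda}{2}\,{\rm ad}_{K_s}\right)-1\right]\cH .
\end{equation}
Since $[K_s,\cH]$ is bounded, $Y(1)$ is the strong limit of ordered products of $k$ factors $e^{G(l/k)/k}$. We apply H\"older's inequality with exponent $2k$ to each factor, and then (i). Lower semicontinuity of the norm gives
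\begin{equation}
Z\av{e^{\lambda K_s}}\le\max_{0\le u\le1}\Tr e^{-\beta\cH+\lambda K_s-\beta Q(u)}.
\label{s.reverse}
\end{equation}

The current commutes with all hopping terms. For $k\ge1$, ${\rm ad}_{K_s}^k\cH$ therefore has words of length at most four and weight at most $(|U|+W)(4z)^k$. For $|\lambda|\le1/(2z)$ the weight of $Q$ is then at most $C_1\lambda^2$, with $C_1=4z^2(|U|+W)$.

For fermions, Eq.~\eqref{s.wordF} gives $\|Q\|\le C_1\lambda^2N$. Eqs.~\eqref{s.GD} and \eqref{s.reverse} imply
\begin{equation}
\ln\av{e^{\lambda K_s}}\le\lambda^2\left(\sigma^2/2+\beta C_1N\right).
\end{equation}

For bosons, Eq.~\eqref{s.wordB} gives
\begin{equation}
-Q\le80C_1\lambda^2\sum_in_i^2=80C_1\lambda^2N+\eta\,\cH_U,
\end{equation}
with $\eta=160C_1\lambda^2/U$. We restrict $\lambda$ further so that $\eta\le1/4$. By convexity in the interaction strength, $\ln[Z^{-1}\Tr e^{-\beta\cH+2\eta\beta\cH_U}]\le2\eta\beta\av{\cH_U}'$. The prime denotes the Gibbs state with interaction $U/2$, in which $\av{\cH_U}'\le Ub^2N$ by Eq.~\eqref{e.tails}. Separating $\lambda K_s$ from $\eta\beta\cH_U$ by (ii), we obtain
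\begin{equation}
\ln\av{e^{\lambda K_s}}\le\lambda^2\left[\sigma^2+80\beta C_1(1+2b^2)N\right].
\end{equation}

In both cases the bound holds for $|\lambda|\le\lambda_0$, with $\lambda_0$ independent of $N$. For larger $|\lambda|$ we use $|\lambda|\,\|K_s\|\le\lambda^2zN/\lambda_0$. Hence $\av{e^{\lambda K_s}}\le e^{\lambda^2w_0^2/2}$ for all real $\lambda$, with $w_0^2=O(N)$. Averaging over a centered Gaussian $\lambda$ of variance $2/w^2$ gives
\begin{equation}
\av{e^{K_s^2/w^2}}\le(1-2w_0^2/w^2)^{-1/2}<2
\end{equation}
for $w^2\ge3w_0^2$. Thus $\xi=O(1)$, with no assumption on the decay of correlations.

We can now conclude. Eq.~\eqref{e.main} requires $\tau=(2\pi T)^{-1}\ln(1/\epsilon)+O(1)$. Eq.~\eqref{s.alias} requires $\delta^{-1}=O(\ln^\gamma(1/\epsilon))$, so that $n=O(\ln^{1+\gamma}(1/\epsilon))$. Inserting these values and $q=O(\ln(1/\epsilon))$ into Eq.~\eqref{s.M} proves Eq.~\eqref{e.cost}.

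\subsection{Minimal duration}

We use the familiar fact that oscillators can realize any positive spectrum \cite{tFDT}. Let $\cH=\sum_l(p_l^2+\omega_l^2q_l^2)/2$, and choose weights $u_l\ge0$ with $\sum_lu_l=1$. The imaged particle has position $X=\sum_l\sqrt{u_l}\,q_l$ and momentum $\Pi=\sum_l\sqrt{u_l}\,p_l$. Then $\cH=\Pi^2/2+{\cal V}$ with $[{\cal V},X]=0$, and
\begin{equation}
R(t)=\sum_lu_l\cos\omega_lt,\quad T_0=\av{\Pi^2}=\sum_lu_lE_T(\omega_l).
\end{equation}
These are the only properties used to prove Eqs.~\eqref{e.s}--\eqref{e.A}.

A gauge field adds $\Phi(t)\Pi$ to $\cH$, up to a constant. The Heisenberg equations are linear, and the drive shifts $\Pi(t)$ by the number $\int_0^tdt'\,\Phi(t')\dot R(t-t')$. After any drive of duration at most $\tau$, the measured momentum is therefore Gaussian with variance $F(T)$. Its mean depends only on the drive and on $R$ restricted to $[0,\tau]$.

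Set $t_0=1/(\pi T)$ and $t_*=\tau+t_0$. Let $R_0$ be the normalized autocorrelation of the function $\cos(\pi t/t_0)$ restricted to $|t|\le t_0/2$. It is even, nonnegative and supported in $[-t_0,t_0]$. It satisfies $R_0(0)=1$, $R_0''(0)=-\pi^2/t_0^2$ and $\int dt\,R_0=8t_0/\pi^2$. Its Fourier transform $\hat R_0$ is nonnegative and decays as $\omega^{-4}$.

For $\nu=1/2$ and $\nu=1/4$, take $\omega_l=2\pi(l+\nu)/t_*$ and $u_l=\hat R_0(\omega_l)/t_*$, with $l\in{\mathbb Z}$. No frequency vanishes, and both systems have Gibbs states on Fock space once the zero-point energy is subtracted. Poisson summation gives
\begin{equation}
R_\nu(t)=\sum_{m\in\mathbb Z}\cos(2\pi m\nu)\,R_0(t-mt_*).
\end{equation}
Both responses equal $R_0$ on $[0,\tau]$; in particular the weights are normalized. The coefficients of $R_{1/4}-R_{1/2}$ for $m=1,2,3,4$ are $1,-2,1,0$, and they repeat with period four.

Let $F^{(\nu)}$ denote the function \eqref{e.F} of each system. With $I_m=\int du\,R_0(u)\,\kappa_T(mt_*+u)$,
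\begin{equation}
F^{(1/2)}(T)-F^{(1/4)}(T)=\sum_{k\ge0}\left(I_{4k+1}-2I_{4k+2}+I_{4k+3}\right).
\end{equation}
Each bracket is nonnegative because $\kappa_T$ is convex. Eq.~\eqref{s.kappa} gives $I_2\le e^{-2\pi Tt_*}I_1\le e^{-2}I_1$. It also gives, with Jensen's inequality, $I_1\ge4\pi T^2e^{-2\pi Tt_*}\,8t_0/\pi^2$. The difference is therefore at least
\begin{equation}
(1-2e^{-2})\frac{32}{\pi^2e^2}\,Te^{-2\pi T\tau}>0.3\,Te^{-2\pi T\tau}.
\end{equation}

Define $T'$ by $F^{(1/4)}(T')=F^{(1/2)}(T)$. The slope of $F^{(1/4)}$ is at most one, so Eq.~\eqref{e.nogo} follows. The first system at $T$ and the second at $T'$ give the same distribution in every run, even if the drives are chosen adaptively from earlier runs. On one of them, any estimator thus errs by at least $0.15\,Te^{-2\pi T\tau}$ with probability at least $1/2$. Both systems have $m_2=\pi^4T^2$, so that $s\ge e^{-\pi^2}$ for all $\tau$ by Eq.~\eqref{s.sm2}.

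\subsection{Experimental imperfections}

The atom number and the potential may change from shot to shot, provided that $T$ and $J$ do not. Each realization has $\av{K_s}=0$, and the averaged data obey Eqs.~\eqref{e.R} and \eqref{s.equi} with a $\av{K_c}$-weighted mixture of the measures $\mu$. Eqs.~\eqref{e.s}--\eqref{e.A} are therefore unchanged.

An isotropic point-spread function multiplies $K_c$ and $K_s$ by a common factor \cite{Roscilde}. This factor cancels in $R$ and must be divided out of $T_0$. Independent detection noise must be subtracted from $\av{K_s^2}$; it is not included in Eq.~\eqref{e.cost}.

We have treated the kick as instantaneous. Consider instead a nonnegative force pulse, symmetric about $t=0$, which ends before $t_1$ and has r.m.s.\ duration $\delta_p$. It averages $R$ over the pulse profile, and since $|R''|\le m_2$ this changes $R$ by at most $m_2\delta_p^2/2$. By Eq.~\eqref{s.weights}, $F_n$ changes by at most $\pi m_2\delta_p^2/(4\delta)$.

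\end{document}
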